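\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\zdd}{\mathbb{Z}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\aaf}{A_a^{\varphi_1,\varphi_2}}

\begin{document}

\begin{abstract}
We prove that the eigenfunctions with non-zero eigenvalue of every compact
localization operator with tempered symbol and Schwartz windows are Schwartz
functions. This answers a question of Bastianoni, Cordero and Nicola. For
non-orthogonal windows in $M^1$, the eigenfunctions of all compact operators
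with symbols in $M^\infty$ lie in $M^p_v$, $0<p\le1$, if and only if both
windows do. For symbols in $M^{p,\infty}$ and Gaussian windows we obtain the
phase-space bound $\exp\big(-(\sqrt{2\pi/p}-o(1))|z|\sqrt{\log|z|}\big)$, and
we show that the constant is optimal. Sharp rates are also found for weighted
symbol classes and for Gelfand-Shilov windows.
\end{abstract}

\title[Sharp Decay for Eigenfunctions]{Sharp Decay for Eigenfunctions of
Compact Localization Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Localization operators entered signal analysis with the work of Daubechies
\cite{DB}, as a way of restricting a signal to a region of the time-frequency
plane. For Gaussian windows and radial symbols she found that they are
diagonalized by the Hermite functions. In general the eigenfunctions cannot be
computed, and one asks how well localized they must be.

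For $z=(z_1,z_2)\in\rdd$ put $\pi(z)f(t)=e^{2\pi iz_2t}f(t-z_1)$. The
short-time Fourier transform (STFT) with window $\f$ is
$V_\f f(z)=\la f,\pi(z)\f\ra$. A symbol $a\in\cS'(\rdd)$ and two windows
$\f_1,\f_2\in\cS(\rd)$ determine the localization operator $\aaf$ through
\begin{equation}\label{def}
\la\aaf f,h\ra=\la a,\overline{V_{\f_1}f}\,V_{\f_2}h\ra,\qquad f,h\in\cS(\rd).
\end{equation}
We call it bounded, or compact, if it extends to such an operator on
$L^2(\rd)$. In this paper an \emph{eigenfunction} is always an $L^2$
eigenfunction with \emph{non-zero} eigenvalue.

The main theorem of Bastianoni, Cordero and Nicola \cite{BCN} says that, for
Schwartz windows and $a$ in the modulation space $M^{p,\infty}$, $p<\infty$,
the eigenfunctions belong to $\bigcap_{\gamma>0}M^\gamma$. They reach the
smaller space $\cS$ when $a\in M^\infty_{v_s\otimes1}$, $s>0$. Bastianoni and
Teofanov \cite{BT} reach the Gelfand-Shilov space $\cS^{(\gamma)}$,
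$\gamma\geq1$, when the windows are in $\cS^{(1)}$ and the weight $v_s$ is
replaced by $e^{s|z|^{1/\gamma}}$. The first of these results was carried over
to locally compact abelian groups in \cite{BC}. Earlier, D\"orfler and
Gr\"ochenig \cite{DG} had obtained eigenfunctions in $M^1_v$ from a window in
$M^1_v$ and a symbol in $L^1_v$.

All these works transfer a prescribed decay of the symbol to the
eigenfunction, and all the operators involved lie in a Schatten class. At the
end of \cite[Section 3]{BCN} it is asked whether eigenfunctions gain any
regularity when the operator is merely compact. Our first result (cf.\ Theorem
\ref{mainS}) answers this, with no condition on the symbol.

\begin{theorem}\label{A}
Let $a\in\cS'(\rdd)$ and $\f_1,\f_2\in\cS(\rd)$, and assume that $\aaf$ is
compact. If $\lambda\neq0$ and $f\in\cS'(\rd)$ satisfies $\aaf f=\lambda f$,
then $f\in\cS(\rd)$.
\end{theorem}

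The conclusion is stronger than that of \cite{BCN} already for
$a\in M^{p,\infty}$. For instance, when $d=1$ the function
$\sum_{n\ge1}2^{-n}e^{-\pi(t-4^n)^2}$ is in every $M^\gamma$ but is not
$O(|t|^{-1})$.

The second result shows that, up to and including exponential weights, the
regularity common to all eigenfunctions is exactly that of the windows.

\begin{theorem}\label{B}
Let $0<p\le1$, let $v$ be a submultiplicative weight and let
$\f_1,\f_2\in M^1(\rd)$. Consider the statements:
\begin{itemize}
\item[(i)] $\f_1,\f_2\in M^p_v(\rd)$;
\item[(ii)] whenever $a\in M^\infty(\rdd)$ and $\aaf$ is compact, the
eigenfunctions of $\aaf$ belong to $M^p_v(\rd)$.
\end{itemize}
Then \textup{(i)} implies \textup{(ii)}. If $\la\f_2,\f_1\ra\neq0$, they are
equivalent.
\end{theorem}

In particular, for windows in $\cS^{(1)}$ the strongest conclusion of
\cite{BT}, namely $f\in\cS^{(1)}$, holds for every compact operator with
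symbol in $M^\infty$.

The size of the symbol becomes visible beyond the exponential scale. There we
find the exact rate of decay for the symbol classes of \cite{BCN,BT} recalled
above. Here is a special case of Theorems \ref{upper} and \ref{lower}.

\begin{theorem}\label{C}
Let $g(t)=2^{d/4}e^{-\pi|t|^2}$ and $a\in M^{p,\infty}(\rdd)$, $0<p<\infty$.
Every eigenfunction $f$ of $A_a^{g,g}$ satisfies
\[
\limsup_{|z|\to\infty}\frac{\log|V_gf(z)|}{|z|\sqrt{\log|z|}}
\le-\sqrt{\frac{2\pi}{p}} .
\]
For $a\in M^\infty_{v_s\otimes1}(\rdd)$, $s>0$, the same holds with
$-\sqrt{2\pi s}$ on the right. For every $p$, $s$ and $d$, equality occurs for
some continuous symbol $a\geq0$ in the respective class.
\end{theorem}

Thus the Schatten exponent $p$ is irrelevant for Schwartz regularity, but it
fixes the constant in the super-exponential rate.

Several ideas are borrowed from other settings. Decay of eigenfunctions away
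from the essential spectrum is a classical theme; see Agmon \cite{Ag} and, for
lattice operators, Rabinovich and Roch \cite{RR}. For Theorem \ref{A} we adapt
Widman's hole-filling device \cite{Wi} to phase space. The direct part of
Theorem \ref{B} uses almost diagonalization as in Gr\"ochenig \cite{GrS}. For
Theorem \ref{C} we follow a path along which the eigenfunction grows, as
Steinerberger \cite{St} does on graphs. Rates of the form
$\exp(-c|x|(\log|x|)^{1-1/\beta})$ were found by Chen and Wang \cite{CW} for
ground states of jump processes, and our lower bound uses a chain of balls, as
theirs does.

Section 2 collects the function spaces and the facts we need. Theorems \ref{A}
and \ref{B} are proved in Section 3, and the sharp rates in Section 4. We
leave open the optimal rate of decay for Gaussian windows when the symbol of
the compact operator is only assumed to be tempered.

\section{Preliminaries}

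\textbf{Notation.} The bracket $\la\cdot,\cdot\ra$ is antilinear in the second
entry, $\hat f(\omega)=\int f(t)e^{-2\pi it\omega}dt$, $T_x$ is translation by
$x$, and $\la z\ra=(1+|z|^2)^{1/2}$. We set $Q=[0,1]^{2d}$ and
$\tQ=[-1,1]^{2d}$. The letter $g$ is reserved for the Gaussian of Theorem
\ref{C}, $V=V_g$, and $\Phi(y)=e^{-\pi|y|^2}$ on $\rdd$. A bounded operator is
\emph{upper semi-Fredholm} if it has closed range and finite-dimensional
kernel; this property is stable under compact perturbations.

\subsection{Weight functions}
A \emph{submultiplicative weight} is a continuous even function $v\ge1$ on
$\rdd$ with $v(z+w)\le v(z)v(w)$. Examples are $v_s(z)=(1+|z|)^s$ and
$e^{s|z|^{1/\gamma}}$, where $s\geq0$, $\gamma\ge1$. We call
$\psi:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous, concave,
increasing and unbounded, with $\psi(0)=0$. Then
\begin{equation}\label{psi}
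\psi(r+t)\le\psi(r)+\psi(t),\qquad\psi(t)\le\psi(1)(1+t).
\end{equation}
We write $e^\psi$ for the weight $z\mapsto e^{\psi(|z|)}$.

\subsection{Modulation Spaces}
The following facts on the STFT can be found in \cite{GrB}. One has
$\pi(z)\pi(w)=e^{-2\pi iz_1w_2}\pi(z+w)$, and
\begin{equation}\label{cov}
\begin{gathered}
V_\f(\pi(z)h)(y)=e^{-2\pi iz_1(y_2-z_2)}V_\f h(y-z),\\
Vg(z)=e^{-\pi iz_1z_2}e^{-\pi|z|^2/2}.
\end{gathered}
\end{equation}
The map $V:L^2(\rd)\to L^2(\rdd)$ is an isometry, and $V_\f h\in\cS(\rdd)$ if
$\f,h\in\cS(\rd)$. For $f\in\cS'(\rd)$ the function $Vf$ is continuous and of
polynomial growth, and
\begin{equation}\label{moyal}
\la f,h\ra=\int Vf(z)\overline{Vh(z)}\,dz,\qquad h\in\cS(\rd).
\end{equation}
For $f,\f,h\in L^2(\rd)$ with $h\neq0$ we have $|V_\f f(z)|=|V_f\f(-z)|$ and
\begin{equation}\label{change}
|V_\f f|\le\|h\|_2^{-2}\,|V_hf|*|V_\f h|.
\end{equation}

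For $0<p,q\le\infty$ and a weight $m$, the space $M^{p,q}_m(\rd)$ consists of
the $f\in\cS'(\rd)$ for which $\|f\|_{M^{p,q}_m}=\|m\,Vf\|_{L^{p,q}}$ is
finite, the inner $L^p$ norm being taken in the first variable. For symbols on
$\rdd$ we use $V_\Phi$ in place of $V$. As usual $M^p_m=M^{p,p}_m$, and
$m\equiv1$ is omitted. For each $1\le p\le\infty$ we have
$\cS=\bigcap_sM^p_{v_s}$, with the same topology. For $\gamma\geq1$, the
Gelfand-Shilov space $\cS^{(\gamma)}$ is the intersection of the spaces
$M^1_v$ with $v=e^{s|z|^{1/\gamma}}$, $s>0$.

The function $e^{\pi|z|^2/2}|Vf(z)|$ is the modulus of an entire function of
$z_1-iz_2$, the Bargmann transform of $f$. The sub-mean value inequality at
the origin and \eqref{cov} therefore give, for $0<p<\infty$,
\begin{equation}\label{submean}
|Vf(z)|^p\le C_p\int_{|u|\le1}|Vf(z+u)|^p\,du ,
\end{equation}
and similarly for $V_\Phi$; cf.\ \cite{GS}. In particular
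$M^{p,\infty}\subset M^\infty$.

By \cite[Theorem 3.2]{CG},
\begin{equation}\label{bdd}
\|\aaf\|_{L^2\to L^2}\le C\|a\|_{M^\infty}\|\f_1\|_{M^1}\|\f_2\|_{M^1}.
\end{equation}
For $a\in M^\infty$ this defines $\aaf$, by continuity, for all windows in
$M^1$.

\subsection{Wiener Amalgam Spaces}
Let $0<p\le1$ and let $v$ be submultiplicative. We denote by
$W=W(L^\infty,L^p_v)$ the space of Borel functions on $\rdd$ with
\[
\|F\|_W^p=\sum_{k\in\zdd}v(k)^p\sup_{k+Q}|F|^p<\infty .
\]
It is invariant under reflection, it embeds in $L^1$ and in $L^p_v$, and
$\|\cdot\|_W^p$ is countably subadditive. From
$\ell^p_v*\ell^p_v\subset\ell^p_v$ and from \eqref{submean} we get
\begin{equation}\label{W}
\|F*G\|_W\le C_W\|F\|_W\|G\|_W,\qquad\|Vf\|_W\asymp\|f\|_{M^p_v}.
\end{equation}
In particular $M^p_v\hookrightarrow M^1\hookrightarrow L^2$.

\section{Main Results}

We begin with a regularity result for general operators, and then apply it to
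localization operators.

\subsection{Operators with Localized Gabor Matrix}
The Gabor matrix of a bounded operator $T$ on $L^2(\rd)$ is
$K_T(w,z)=\la T\pi(z)g,\pi(w)g\ra$. We consider the condition that, for some
fixed $N$,
\begin{equation}\label{K}
|K_T(w,z)|\le C_k\la z\ra^N\la w-z\ra^{-k}\qquad\text{for every }k\geq0.
\end{equation}
The factor $\la z\ra^N$ is what will allow arbitrary tempered symbols.
Condition \eqref{K} holds for the identity, and it passes from $T$ to $T^*$.
Since $VTf(w)=\la f,T^*\pi(w)g\ra$, we have
\begin{equation}\label{rep}
VTf(w)=\int K_T(w,z)Vf(z)\,dz,\qquad f\in L^2(\rd).
\end{equation}
Under \eqref{K} it follows that $T$ and $T^*$ are continuous on $\cS$. Hence
$T$ extends to $\cS'$ by duality, and by \eqref{moyal} formula \eqref{rep}
remains true for $f\in\cS'$.

\begin{proposition}\label{regular}
Let $T$ be an upper semi-Fredholm operator on $L^2(\rd)$ satisfying \eqref{K}.
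If $f\in\cS'(\rd)$ and $Tf\in\cS(\rd)$, then $f\in\cS(\rd)$.
\end{proposition}

\begin{proof}
The operator $B=I+V(T-I)V^*$ on $L^2(\rdd)$ is unitarily equivalent to $T$ on
the range of $V$, and is the identity on the orthogonal complement. So $B$ is
upper semi-Fredholm. On compactly supported functions, $B-I$ is the integral
operator with kernel $K=K_{T-I}$.

\emph{Step 1: reduction to a tridiagonal operator.} For $j\geq0$ let
$S_j=\{j^2\le|z|<(j+1)^2\}$, and let $P_j$ be multiplication by $1_{S_j}$. Let
$\Gamma$ be the union of the sets $S_i\times S_j$ with $|i-j|\ge2$. If $(w,z)$
lies in such a set and $m=\max(i,j)$, then $|w-z|\ge2m-1\ge m+1$, so that
$|w|,|z|\le|w-z|^2$. By \eqref{K}, the kernel $K1_\Gamma$ is
$O(\la w\ra^{-k}\la z\ra^{-k})$ for every $k$. The corresponding integral
operator $R$ is Hilbert-Schmidt, and it maps functions of polynomial growth to
rapidly decreasing ones. Thus $B_0=B-R$ is upper semi-Fredholm, and
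$P_iB_0P_j=0$ for $|i-j|\ge2$.

Put $F=Vf$ and $E=VTf-RF$. Then $E$ is rapidly decreasing, and \eqref{rep}
gives
\begin{equation}\label{tri}
P_iB_0(P_{i-1}+P_i+P_{i+1})F=P_iE,\qquad i\geq1 .
\end{equation}

\emph{Step 2: a lower bound at infinity.} Let $P$ be the orthogonal projection
onto $\ker B_0$, so that $\|B_0G\|_2\ge c\|G-PG\|_2$ for some $c>0$. As $P$
has finite rank, there is $j_0$ such that $\|PG\|_2\le\frac12\|G\|_2$ whenever
$G$ vanishes on $\{|z|<j_0^2\}$. For such $G$,
\begin{equation}\label{low}
\|G\|_2\le(2/c)\|B_0G\|_2 .
\end{equation}

\emph{Step 3: hole filling.} Fix $j\ge2j_0+8$ and set
\[
\Pi_n=\sum_{|i-j|\le n}P_i,\qquad y_n=\|\Pi_nF\|_2^2,\qquad
e_j=\sum_{i\ge j/2-1}\|P_iE\|_2^2 .
\]
For $0\le n\le j/2$, tridiagonality and \eqref{tri} yield
\[
B_0\Pi_nF=\Pi_{n+1}B_0\Pi_nF=\Pi_{n+1}E-\Pi_{n+1}B_0(\Pi_{n+2}-\Pi_n)F .
\]
By \eqref{low}, $y_n\le C_1(e_j+y_{n+2}-y_n)$, with $C_1$ independent of $j$
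and $n$. In other words, $y_n\le\theta(y_{n+2}+e_j)$ with
$\theta=C_1/(1+C_1)<1$. Iterating $q=\lfloor j/4\rfloor$ times, we obtain
\[
\|P_jF\|_2^2=y_0\le\theta^qy_{2q}+C_1e_j .
\]
Here $y_{2q}$ grows at most polynomially in $j$, and $e_j=O(j^{-k})$ for all
$k$. Hence $\|P_jF\|_2=O(j^{-k})$ for all $k$, that is,
$f\in\bigcap_sM^2_{v_s}=\cS$.
\end{proof}

\subsection{Localization Operators}

\begin{theorem}\label{mainS}
Let $a\in\cS'(\rdd)$, $\f_1,\f_2\in\cS(\rd)$ and $\lambda\in\mathbb C$. Assume
that $A=\aaf$ is bounded and that $A-\lambda$ is upper semi-Fredholm. Then $A$
acts on $\cS'(\rd)$, and for every $m\geq1$
\[
f\in\cS'(\rd),\quad(A-\lambda)^mf\in\cS(\rd)\quad\Longrightarrow\quad
f\in\cS(\rd).
\]
\end{theorem}

\begin{proof}
There is $n$ such that
$|\la a,\phi\ra|\le C\max_{|\alpha|\le n}\sup_y\la y\ra^n|\partial^\alpha\phi(y)|$
for $\phi\in\cS(\rdd)$. By \eqref{cov}, for $|\alpha|\le n$ and every
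$l\geq n$,
\[
|\partial^\alpha_yV_{\f_i}(\pi(z)g)(y)|\le C_l\la z\ra^n\la y-z\ra^{-l}.
\]
From \eqref{def}, the Leibniz rule and Peetre's inequality we get
\begin{align*}
|K_A(w,z)|&\lesssim\sup_y\la y\ra^n\la z\ra^n\la w\ra^n
\la y-z\ra^{-l}\la y-w\ra^{-l}\\
&\lesssim\la z\ra^{3n}\la w-z\ra^{2n-l}.
\end{align*}
So $A-\lambda$ satisfies \eqref{K}, and we apply Proposition \ref{regular} $m$
times.
\end{proof}

If $A$ is compact and $\lambda\ne0$, then $A-\lambda$ is Fredholm. This proves
Theorem \ref{A}, and shows that it also covers generalized eigenfunctions.

\begin{remark}
If $a\in M^\infty$, the Weyl symbol of $A$ is in $S^0_{0,0}$. The Schwartz
regularity of $L^2$ eigenfunctions can then also be derived by applying Beals'
spectral invariance theorem \cite{Be} to a Riesz projection. The results of
\cite{GrS} offer a similar route to the direct part of Theorem \ref{B} for
$p=1$ and subexponential weights. These theorems do not apply to general
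tempered symbols or to exponential weights.
\end{remark}

We turn to Theorem \ref{B}. For the rest of this section $p$ and $v$ are
fixed, $W=W(L^\infty,L^p_v)$, and $A_a=\aaf$.

\begin{lemma}\label{envelope}
If $a\in M^\infty(\rdd)$ and $\f_1,\f_2\in M^p_v(\rd)$, there is $H\in W$ such
that $|K_{A_a}(w,z)|\le H(w-z)$.
\end{lemma}

\begin{proof}
By \eqref{cov},
\[
V_{\pi(u)g}(\pi(z)g)(y)=e^{-\pi iy_1y_2+iL(y)}e^{-\pi|y-(z-u)|^2/2},
\]
where $L$ is a real affine function depending on $u$ and $z$. Therefore the
product $\overline{V_{\pi(u)g}(\pi(z)g)}\,V_{\pi(u')g}(\pi(w)g)$ is a
time-frequency shift of $\Phi$, multiplied by a constant of modulus
$e^{-\pi|w-z-u'+u|^2/4}$. Hence
\[
|\la A_a^{\pi(u)g,\pi(u')g}\pi(z)g,\pi(w)g\ra|
\le\|a\|_{M^\infty}e^{-\pi|w-z-u'+u|^2/4}.
\]
Now $\f_i=\int V\f_i(u)\pi(u)g\,du$ as a Bochner integral in $M^1$. By
\eqref{bdd} we may integrate the last estimate. This gives the claim with
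\[
H=\|a\|_{M^\infty}\,|V\f_2|*|V\f_1(-\,\cdot)|*\Phi^{1/4},
\]
which is in $W$ by \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(i)$\Rightarrow$(ii). Let $A_a$ be compact and $A_af=\lambda f$,
$\lambda\ne0$. Since $\pi(w)g\to0$ weakly as $|w|\to\infty$,
\[
\eps(r):=\sup_{|w|\ge r}\|A_a^*\pi(w)g\|_2\to0\qquad(r\to\infty).
\]
Put $H_r=|\lambda|^{-1}\min(H,\eps(r))$, with $H$ from Lemma \ref{envelope}.
For $|w|\ge r$ we have $|K_{A_a}(w,z)|\le|\lambda|H_r(w-z)$. So \eqref{rep}
gives
\begin{equation}\label{neumann}
|Vf|\le F_0+H_r*|Vf|,\qquad F_0=\|f\|_2\,1_{\{|w|<r\}} .
\end{equation}
By dominated convergence $\|H_r\|_W\to0$. Fix $r$ such that
$C_W\|H_r\|_W\le\frac12$ and $\|H_r\|_1\le\frac12$. As $Vf$ is bounded,
iteration of \eqref{neumann} gives $|Vf|\le F_0+\sum_{n\ge1}H_r^{*n}*F_0$. The
right-hand side is in $W$ by \eqref{W}, so $f\in M^p_v$.

\smallskip
(ii)$\Rightarrow$(i), assuming $\la\f_2,\f_1\ra\neq0$. For a Dirac mass we
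have $A_{\delta_\mu}f=V_{\f_1}f(\mu)\,\pi(\mu)\f_2$. Thus $\f_2$ is an
eigenfunction of $A_{\delta_0}$, and $\f_2\in M^p_v$. It remains to treat
$\f_1$.

\emph{Step 1: a family of eigenfunctions.} Let $D$ be the linear span of the
Dirac masses, and $X$ its closure in $M^\infty(\rdd)$. By \eqref{bdd}, $A_b$
is compact for $b\in X$. For $b$ in a small open ball $U\subset X$ about $0$
we have $\|A_b\|\le\frac12$, and $f_b=(I-A_b)^{-1}\f_2$ satisfies
$\la f_b,\f_1\ra\ne0$. With $a=b+\la f_b,\f_1\ra^{-1}\delta_0$ we find
$A_af_b=A_bf_b+\f_2=f_b$. By (ii), $f_b\in M^p_v$ for all $b\in U$.

\emph{Step 2: a uniform bound.} The map $b\mapsto f_b\in L^2$ is continuous.
By Fatou's lemma the sets $\{b\in U:\|f_b\|_{M^p_v}\le M\}$, $M\in\mathbb N$,
are closed in $U$, and by Baire's theorem one of them has an interior point.
Hence there are $b_0\in D\cap U$, $\eps>0$ and $M$ such that $b_0+tc\in U$ and
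\[
\|f_{b_0+tc}\|_{M^p_v}\le M\qquad
(t\in\mathbb C,\ |t|\le\eps,\ c\in X,\ \|c\|_{M^\infty}\le1).
\]
Put $f_*=f_{b_0}\in M^p_v\setminus\{0\}$. The $L^2$-valued map
$t\mapsto f_{b_0+tc}$ is holomorphic, with derivative
$h=(I-A_{b_0})^{-1}A_cf_*$ at $0$. Cauchy's estimate and subharmonicity give
\[
|Vh(z)|^p\le C_{\eps,p}\int_{|t|<\eps}|Vf_{b_0+tc}(z)|^p\,dt,
\]
where $dt$ is area measure. Integrating against $v(z)^p$ we get
$\|h\|_{M^p_v}\le C$. The operator $A_{b_0}$ is bounded from $L^2$ to $M^p_v$,
since $b_0\in D$ and $\f_2\in M^p_v$. As $A_cf_*=h-A_{b_0}h$, we conclude that
\begin{equation}\label{unif}
\|A_cf_*\|_{M^p_v}\le C\|c\|_{M^\infty},\qquad c\in X .
\end{equation}

\emph{Step 3: sparse symbols.} For $k\in\zdd$ let $\mu_k$ be a maximum point
of $|V_{\f_1}f_*|$ on $k+Q$, and put $\gamma_k=V_{\f_1}f_*(\mu_k)$. Let
$L\in\mathbb N$, and let $J$ be a finite subset of a coset of $L\zdd$ in
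$\zdd$. The $M^\infty$ norm of $c=\sum_{k\in J}\delta_{\mu_k}$ is bounded
independently of $J$ and $L$. By \eqref{unif}, \eqref{change} and \eqref{W},
the function $h_J=A_cf_*=\sum_{k\in J}\gamma_k\pi(\mu_k)\f_2$ satisfies
$\|V_{\f_2}h_J\|_W\le C$.

The sequence $\eta_m=\sup_{m+\tQ}|V_{\f_2}\f_2|$ is in $\ell^p_v$, again by
\eqref{change} and \eqref{W}. For $k\in J$,
\[
\|\f_2\|_2^{2p}|\gamma_k|^p\le|V_{\f_2}h_J(\mu_k)|^p
+\sum_{l\in J,\ l\ne k}\eta_{k-l}^p|\gamma_l|^p .
\]
Choose $L$ so large that
$\sum_{m\in L\zdd\setminus\{0\}}\eta_m^pv(m)^p\le\frac12\|\f_2\|_2^{2p}$.
Multiplying by $v(k)^p$ and summing over $J$, we bound
$\sum_{k\in J}|\gamma_k|^pv(k)^p$ independently of $J$. There are finitely
many cosets, so $V_{\f_1}f_*\in W$, and by reflection $V_{f_*}\f_1\in W$.
Finally \eqref{change} gives
$|V\f_1|\le\|f_*\|_2^{-2}|V_{f_*}\f_1|*|Vf_*|\in W$.
\end{proof}

Taking intersections in Theorem \ref{B}, we obtain the following.

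\begin{corollary}\label{GS}
Let $Y$ be one of the spaces $\bigcap_{p>0}M^p$, $\cS$, or $\cS^{(\gamma)}$
with $\gamma\ge1$. Then Theorem \ref{B} holds with $Y$ in place of $M^p_v$.
\end{corollary}

\section{Symbols in $M^{p,\infty}$ and $M^\infty_{e^\psi\otimes1}$ Spaces}

In this section the windows $\f_1,\f_2\in\cS(\rd)$ are non-zero and satisfy,
for some $\beta>1$ and $\kappa>0$,
\begin{equation}\label{win}
|V_{\f_1}\f_2(z)|\le C_{\kappa'}e^{-\kappa'|z|^\beta}
\qquad\text{for every }0<\kappa'<\kappa .
\end{equation}
For $\f_1=\f_2=g$ we can take $\beta=2$, $\kappa=\pi/2$. By Hardy's theorem
for the STFT \cite{GZ}, a non-zero STFT cannot be $O(e^{-c|z|^2})$ with
$c>\pi/2$. So the only possible parameters are
\begin{equation}\label{range}
1<\beta<2,\ \kappa>0,\qquad\text{or}\qquad\beta=2,\ 0<\kappa\le\pi/2 .
\end{equation}
Let $1/\beta+1/\beta'=1$. For admissible $\psi$ define
\[
c_\kappa=(\beta\kappa)^{1/\beta}(\beta')^{1/\beta'},\qquad
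\rho(r)=c_\kappa\int_0^r\psi(t)^{1/\beta'}dt .
\]
Note that $\rho(r)/r\to\infty$. Young's inequality reads
\begin{equation}\label{young}
c_\kappa\,t\,s^{1/\beta'}\le\kappa t^\beta+s\qquad(s,t\ge0),
\end{equation}
with equality when $\beta\kappa t^\beta=\beta's$.

\begin{theorem}\label{upper}
Assume \eqref{win}, and let $f$ be an eigenfunction of $\aaf$.
\begin{itemize}
\item[(i)] If $a\in M^{p,\infty}(\rdd)$, $0<p<\infty$, then
\[
\limsup_{|z|\to\infty}\frac{\log|V_{\f_1}f(z)|}{|z|(\log|z|)^{1/\beta'}}
\le-c_\kappa\,p^{-1/\beta'} .
\]
\item[(ii)] If $a\in M^\infty_{e^\psi\otimes1}(\rdd)$ with $\psi$ admissible,
then
\[
\limsup_{|z|\to\infty}\frac{\log|V_{\f_1}f(z)|}{\rho(|z|)}\le-1 .
\]
\end{itemize}
\end{theorem}

In both cases $a\in M^\infty$, so $\aaf$ is bounded.

\subsection{Reduction to a Lattice}
Given $N\in\mathbb N$, we measure the symbol and the signal near $k\in\zdd$ by
\begin{align*}
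b_k&=\sup\{|\la a,T_k\phi\ra|:\ \phi\in C^\infty,\
\operatorname{supp}\phi\subset\tQ,\ \|\phi\|_{C^N}\le1\},\\
u_k(f)&=\|V_{\f_1}(\pi(-k)f)\|_{C^N(\tQ)} .
\end{align*}
Each $u_k$ is a seminorm on $L^2(\rd)$, and uniformly in $k$
\begin{equation}\label{u}
\sup_{k+\tQ}|V_{\f_1}f|\le u_k(f)\le C\|f\|_2 .
\end{equation}

\begin{lemma}\label{symbol}
If $N$ is large enough, then $b\in\ell^p(\zdd)$ in case \textup{(i)}, and
$b_k\le Ce^{-\psi(|k|)}$ in case \textup{(ii)}.
\end{lemma}

\begin{proof}
For $\phi$ as in the definition of $b_k$, integration by parts gives
$|V_\Phi\phi(y,\eta)|\le C_Ne^{-2|y|^2}\la\eta\ra^{-N}$. By \eqref{moyal} in
dimension $2d$,
\[
b_k\lesssim\iint|V_\Phi a(y,\eta)|\,e^{-2|y-k|^2}\la\eta\ra^{-N}\,dy\,d\eta .
\]
Case (ii) follows from \eqref{psi} as soon as $N>2d$. In case (i) take
$M>2d/p$, and let $\sigma_l$ be the supremum of
$|V_\Phi a(y,\eta)|\la\eta\ra^{-M}$ over $y\in l+Q$ and $\eta\in\rdd$. By
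\eqref{submean},
\[
\sum_l\sigma_l^p\lesssim\iint|V_\Phi a(y,\eta)|^p\la\eta\ra^{-Mp}\,dy\,d\eta
\lesssim\|a\|^p_{M^{p,\infty}} .
\]
For $N>M+2d$ we get $b_k\lesssim\sum_le^{-|k-l|^2}\sigma_l$, whence
$b\in\ell^p$.
\end{proof}

We fix such an $N$. The point of the next estimate is that it keeps the
constant $\kappa$ of \eqref{win}.

\begin{lemma}\label{master}
For every $0<\kappa'<\kappa$ there is $C$ such that
\[
u_k(\aaf f)\le C\sum_{l\in\zdd}e^{-\kappa'|k-l|^\beta}b_l\,u_l(f),
\qquad f\in L^2(\rd),\ k\in\zdd .
\]
\end{lemma}

\begin{proof}
By \eqref{u} both sides are continuous on $L^2$, so we may assume $f\in\cS$.
Take a real $\chi\in C^\infty$ supported in $\tQ$ with $\sum_lT_l\chi=1$. For
$h\in\cS$, \eqref{def} and \eqref{cov} give
\[
\la\aaf f,h\ra=\sum_l\big\la a,T_l\big[\chi\,
\overline{V_{\f_1}(\pi(-l)f)}\;V_{\f_2}(\pi(-l)h)\big]\big\ra ,
\]
because the two phase factors cancel. Note that $\pi$ is a group
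representation on $\zdd$. Choosing $h=\pi(k)\partial_x^\alpha\pi(x)\f_1$ with
$x\in\tQ$ and $|\alpha|\le N$, we obtain
\[
u_k(\aaf f)\lesssim\sum_lb_l\,u_l(f)\,\|G_{k-l}\|_{C^{2N}(\tQ\times\tQ)},
\]
where
\[
G_m(x,y)=\la\pi(m)\pi(x)\f_1,\pi(y)\f_2\ra
=e^{iq(m,x,y)}\,\overline{G(m+x-y)} .
\]
Here $G=V_{\f_1}\f_2$ and $q$ is a real quadratic polynomial. Hence
\[
\|G_m\|_{C^{2N}(\tQ\times\tQ)}\lesssim\la m\ra^{2N}\|G\|_{C^{2N}(m+2\tQ)} .
\]
On the cube $m+2\tQ$ we use the interpolation inequality
\[
\|G\|_{C^{2N}}\le C_M\|G\|_{C^0}^{1-2N/M}\|G\|_{C^M}^{2N/M},\qquad M>2N.
\]
The last factor is bounded in $m$, since $G\in\cS$. As $M$ is arbitrary,
\eqref{win} gives $\|G_m\|_{C^{2N}}\lesssim e^{-\kappa'|m|^\beta}$ for every
$\kappa'<\kappa$.
\end{proof}

\begin{lemma}\label{chain}
Let $f$ be an eigenfunction, $u_k=u_k(f)$ and $0<\kappa'<\kappa$. There are
$C_1>0$ and a finite set $E\subset\zdd$ with the following property. If
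$k\notin E$ and $u_k>0$, there are distinct points $k=k_0,k_1,\dots,k_n$ of
$\zdd$ with $k_n\in E$ and
\begin{equation}\label{path}
u_k\le\|u\|_\infty\prod_{j=1}^nC_1b_{k_j}e^{-\kappa't_j^\beta},
\qquad t_j=|k_j-k_{j-1}| .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{master}, used with a constant between $\kappa'$ and $\kappa$, gives
\[
u_k\le C_1\max_l\,e^{-\kappa'|k-l|^\beta}b_lu_l .
\]
Put $E=\{l:C_1b_l>\frac12\}$, which is finite by Lemma \ref{symbol}. Given
$k_{j-1}$, let $k_j$ attain the corresponding maximum, and stop when
$k_j\in E$. As long as $k_j\notin E$ we have $u_{k_j}\ge2u_{k_{j-1}}$. So the
points are distinct, and the process stops because $u$ is bounded.
Multiplying the inequalities gives \eqref{path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Every $z$ lies in a cube $k+\tQ$ with $|k|\ge|z|$. By \eqref{u} it suffices to
prove the estimates for $u_k$, and we may assume $k\notin E$ and $u_k>0$.

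(i) Since the points in \eqref{path} are distinct, the inequality of
arithmetic and geometric means gives
$\prod_{j=1}^nb_{k_j}\le(\|b\|_p^p/n)^{n/p}$. Put $R=|k-k_n|=|k|+O(1)$. By
convexity, $\sum_jt_j^\beta\ge n(R/n)^\beta$. Therefore
\begin{equation}\label{cost}
\log\frac{\|u\|_\infty}{u_k}\ge
n\Big(\kappa'\Big(\frac Rn\Big)^\beta+\frac{\log n}{p}-C_2\Big),
\end{equation}
with $C_2$ independent of $k$ and $n$. Fix $0<\eps<\frac12$ and let $R$ be
large. If $n\le R^{1-\eps}$, the right-hand side is at least
$\kappa'R^{1+\eps(\beta-1)}-C$, because $n(p^{-1}\log n-C_2)$ is bounded
below. If $n>R^{1-\eps}$, then $p^{-1}\log n-C_2\ge p^{-1}(1-2\eps)\log R$. By
\eqref{young} the right-hand side of \eqref{cost} is then at least
\[
c_{\kappa'}R\,\big(p^{-1}(1-2\eps)\log R\big)^{1/\beta'} .
\]
For large $R$ the second bound is the smaller one, so it holds for all $n$.
Now let $\eps\to0$ and $\kappa'\to\kappa$.

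(ii) Fix $0<\eps<1$ and take $\kappa'=(1-\eps/2)\kappa$. By \eqref{young} and
\eqref{psi},
\begin{align*}
\Delta_j:=\rho(|k_{j-1}|)-\rho(|k_j|)
&\le c_\kappa t_j\,\psi(|k_j|+t_j)^{1/\beta'}\\
&\le\kappa t_j^\beta+\psi(|k_j|)+\psi(t_j).
\end{align*}
Since $\beta>1$, we have $\psi(t)\le\frac12\eps\kappa t^\beta+C$. Hence
\[
(1-\eps)\Delta_j\le\kappa't_j^\beta+(1-\eps)\psi(|k_j|)+C .
\]
By Lemma \ref{symbol}, the $j$-th factor in \eqref{path} is at most
$C_3e^{-\eps\psi(|k_j|)}e^{-(1-\eps)\Delta_j}$. Only finitely many $l\in\zdd$
satisfy $C_3e^{-\eps\psi(|l|)}>1$, and the $k_j$ are distinct. So
$\prod_jC_3e^{-\eps\psi(|k_j|)}$ is bounded independently of the path. The sum
of the $\Delta_j$ is $\rho(|k|)-\rho(|k_n|)$, with $k_n\in E$. We conclude
that $u_k\le C_\eps e^{-(1-\eps)\rho(|k|)}$.
\end{proof}

\subsection{Sharpness}

\begin{theorem}\label{lower}
For each pair $(\beta,\kappa)$ in \eqref{range} there is a window
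$\f=\f_1=\f_2\in\cS(\rd)$ satisfying \eqref{win}, equal to $g$ when
$(\beta,\kappa)=(2,\pi/2)$, with the following property. For every $p$ in
Theorem \ref{upper}\textup{(i)}, and for every $\psi$ in Theorem
\ref{upper}\textup{(ii)}, equality holds for some continuous symbol $a\ge0$ in
the given class, vanishing at infinity, and for an eigenfunction belonging to
the largest eigenvalue of $A_a^{\f,\f}$.
\end{theorem}

\begin{proof}
\emph{The window.} Put $\tau=2^{\beta-1}\kappa$. If $\beta=2$, let
$\f(t)=2^{d/4}e^{-\tau|t|^2}$. Then
$|V_\f\f(x,\omega)|=Ce^{-\kappa|x|^2-\pi^2|\omega|^2/(4\kappa)}$, and
\eqref{win} holds because $\kappa\le\pi/2$.

If $\beta<2$, let $\f=g*e^{-\tau|\cdot|^\beta}$. Then $|\hat\f|\lesssim g$,
and $\f(t)\lesssim e^{-\tau'|t|^\beta}$ for all $\tau'<\tau$. Using
$|t|^\beta+|x-t|^\beta\ge2^{1-\beta}|x|^\beta$ we find, for all
$\kappa'<\kappa$,
\[
|V_\f\f(x,\omega)|\le\min\{\f*\f(x),\,|\hat\f|*|\hat\f|(\omega)\}
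\lesssim\min\{e^{-\kappa'|x|^\beta},e^{-\pi|\omega|^2/2}\}.
\]
We use the first bound where $|\omega|\le\eps|x|$ and the second elsewhere. As
$\eps>0$ is arbitrary, this gives \eqref{win}. In both cases
\begin{equation}\label{phi}
\f(t)\gtrsim e^{-\tau(|t|+1)^\beta}.
\end{equation}

\emph{The symbol.} Let $\psi$ be admissible. Define
\[
h_n=\Big(\frac{\beta'\psi(r_n)}{\beta\kappa}\Big)^{1/\beta},\qquad
r_{n+1}=r_n+h_n,\qquad a_n=e^{-\psi(r_{n+1})},
\]
with $r_0$ so large that $h_0\ge2$. Then $h_n\geq2$ for all $n$. Let
$e_1=(1,0,\dots,0)\in\rd$ and $x_n=\frac12(r_n+r_{n+1})e_1$. Put
\[
\vartheta(x)=\prod_{j=1}^d(1-|x^{(j)}|)_+^2,\qquad
a(x,\omega)=\sum_{n\ge0}a_n\vartheta(x-x_n)\vartheta(\omega),
\]
where $x^{(j)}$ are the coordinates of $x$. The summands do not overlap, and
$|z|\le r_{n+1}+\sqrt{2d}$ on the support of the $n$-th one. So $a$ is
continuous and $0\le a\le Ce^{-\psi}$. Since
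$|V_\Phi a(y,\eta)|\le a*\Phi(y)$, it follows that
$a\in M^\infty_{e^\psi\otimes1}$.

The Fourier transform of $(1-|\cdot|)_+^2$ at $\xi\in\mathbb R$ is
$4(s-\sin s)/s^3$ with $s=2\pi\xi$, and this is comparable to
$\la\xi\ra^{-2}$. Hence $\hat\vartheta\in L^1$ and
$\hat\vartheta(t)\gtrsim\la t\ra^{-2d}$.

\emph{The eigenfunction.} The operator $A=A_a^{\f,\f}$ is positive. It is
compact by \eqref{bdd}, because $a$ is a uniform limit of continuous symbols
with compact support, and these give trace class operators. Its integral
kernel is
\[
\mathcal K(t,t')=\hat\vartheta(t-t')\sum_na_n
\int\vartheta(x-x_n)\f(t-x)\f(t'-x)\,dx>0 .
\]
Thus $\la A|f|,|f|\ra\ge\la Af,f\ra$ for all $f$, so the eigenvalue
$\lambda=\|A\|>0$ has an eigenfunction $f\ge0$. The equation $Af=\lambda f$
shows that $f>0$ almost everywhere.

Let $B_n$ be the unit ball centred at $r_ne_1$, and $m_n=\int_{B_n}f>0$. If
$t\in B_{n+1}$, $t'\in B_n$ and $\vartheta(x-x_n)\ne0$, then $|t-x|$ and
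$|t'-x|$ are at most $h_n/2+1+\sqrt d$. Since $\beta\le2$ and $h_n\ge2$,
\eqref{phi} and \eqref{psi} give
\[
\mathcal K(t,t')\gtrsim a_nh_n^{-2d}e^{-\kappa(h_n+C)^\beta}
\ge e^{-\psi(r_n)-\kappa h_n^\beta-C'h_n}.
\]
Our choice of $h_n$ gives equality in \eqref{young}, so that
\[
\psi(r_n)+\kappa h_n^\beta=c_\kappa h_n\psi(r_n)^{1/\beta'}
\le\rho(r_{n+1})-\rho(r_n).
\]
Integrating $\lambda f=Af$ over $B_{n+1}$, we get
$m_{n+1}\ge e^{-\rho(r_{n+1})+\rho(r_n)-C''h_n}m_n$. By induction,
\begin{equation}\label{lb}
V_\f f(r_ne_1,0)\gtrsim m_n\gtrsim e^{-\rho(r_n)-C''r_n}.
\end{equation}
As $\rho(r)/r\to\infty$, equality holds in Theorem \ref{upper}(ii).

For Theorem \ref{upper}(i), apply the construction to the admissible function
\[
\psi(r)=p^{-1}\big(\log(1+r)+2\log(1+\log(1+r))\big).
\]
Since $r_n\ge n$, we have $\sum_na_n^p<\infty$. Moreover
\[
|V_\Phi a(y,\eta)|\le a*\Phi(y)\lesssim\sum_na_ne^{-|y-(x_n,0)|^2},
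\]
and the points $x_n$ are separated. Hence $a\in M^{p,\infty}$, and also
$a\in L^p$. Finally $\rho(r)\sim c_\kappa p^{-1/\beta'}r(\log r)^{1/\beta'}$,
so \eqref{lb} gives equality.
\end{proof}

For Gaussian windows $\beta'=2$ and $c_\kappa=\sqrt{2\pi}$. Theorem \ref{C}
follows from Theorems \ref{upper} and \ref{lower}, with $\psi(r)=s\log(1+r)$
in the weighted case. The choice $\psi(r)=sr^{1/\gamma}$, $\gamma\geq1$, gives
the symbol classes of \cite{BT}. For these the sharp estimate is
\[
|V_gf(z)|\le\exp\Big(-\Big(\frac{2\gamma\sqrt{2\pi s}}{2\gamma+1}-o(1)\Big)
|z|^{1+\frac1{2\gamma}}\Big),
\]
so the power $1/\gamma\le1$ of \cite{BT} is replaced by $1+1/(2\gamma)$.

We end by determining what compactness alone gives for Gaussian windows and
symbols in $M^\infty$.

\begin{corollary}
If $a\in M^\infty(\rdd)$ and $A_a^{g,g}$ is compact, every eigenfunction
satisfies $V_gf(z)=O(e^{-s|z|})$ for all $s>0$. Conversely, if
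$\Omega(r)/r\to\infty$, there is a continuous $a\geq0$, vanishing at infinity,
such that the compact operator $A_a^{g,g}$ has an eigenfunction for which
$e^{\Omega(|z|)}V_gf(z)$ is unbounded as $|z|\to\infty$.
\end{corollary}

\begin{proof}
The first statement follows from Corollary \ref{GS} and \eqref{W}, since
$g\in\cS^{(1)}$. For the second, choose an admissible $\psi$ with
$\psi(r)\le\Omega(r)/r$ for large $r$. For instance, take $\psi$ piecewise
linear with $\psi(R_j)=j$, where $0=R_0<R_1<\cdots$ increases fast enough.
Then $\rho(r)+C''r\le r\big(\sqrt{2\pi\Omega(r)/r}+C''\big)=o(\Omega(r))$, and
\eqref{lb} gives the claim.
\end{proof}

\end{document}
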